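# A short proof of Briggs's duality and matrix factorisation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briggs proved that the duality between the degrees and codegrees of a duality reflection group is realised by a perfect pairing. He deduced that the Jacobian of the basic invariants is half of a matrix factorisation of the top invariant, modulo the lower ones. His proof rests on the Lehrer–Springer regularity criterion. We give a short, case-free proof whose only input from the theory of reflection groups is the Chevalley–Shephard–Todd theorem. We average the vector field $x\mapsto x-v$, expand the result in the basic vector fields, and differentiate once. The same argument also proves the hard direction of the Lehrer–Springer criterion.

## 1. Notation and statement

Let $W\subset GL(V)$ be a nontrivial irreducible finite complex reflection group, with $\dim V=n$. Put
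$$S=\mathbb C[V],\qquad R=S^W,\qquad A=S/R_+S .$$
Let $H\cong A$ be a graded $W$-stable complement to $R_+S$ in $S$, for example the harmonic polynomials. We use one classical result.

**Chevalley–Shephard–Todd theorem** [Ch, ST]. *The ring $R$ is a polynomial ring in $n$ variables, multiplication $R\otimes H\to S$ is an isomorphism, and $H$ is the regular representation of $W$.*

Place $V^*$ in degree $1$ and $V$ in degree $-1$, and set
$$P=(H\otimes V^*)^W\cong\operatorname{Hom}_W(V,A),\qquad Q=(H\otimes V)^W\cong\operatorname{Hom}_W(V^*,A).$$
By the theorem, both spaces have dimension $n$. Moreover, $R\otimes P$ is the module of invariant polynomial $1$-forms, and $R\otimes Q$ is the module of invariant polynomial vector fields. Choose homogeneous bases

- $\sigma_1,\dots,\sigma_n$ of $P$, of degrees $d_1\le\dots\le d_n=:d$ (the *degrees* of $W$);
- $\theta_1,\dots,\theta_n$ of $Q$, of degrees $d_1^*\ge\dots\ge d_n^*$ (the *codegrees* of $W$).

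The group $W$ is a *duality group* if $d_i+d_i^*=d$ for all $i$.

We regard invariant vector fields as equivariant polynomial maps $V\to V$, so that $\theta_j(tx)=t^{d_j^*+1}\theta_j(x)$. There are no nonzero constant invariant $1$-forms or vector fields. By Schur's lemma, the linear invariant vector fields are the multiples of the Euler field $E(x)=x$. Hence $d_1\ge2$ and, after scaling $\theta_n$,
$$\theta_n=E,\qquad d_n^*=0<d_j^*\quad(j<n). \tag{1}$$

Write $\langle\ ,\ \rangle$ for the contraction of a $1$-form with a vector field, and put $f_i=\langle\sigma_i,E\rangle$. If $a\in R$ is homogeneous of degree $m>0$, then $ma=\langle \mathrm da,E\rangle\in\sum Rf_i$. So the $n$ polynomials $f_i$ generate the ideal $R_+$, and hence the algebra $R$. They are therefore basic invariants, and $\sigma_i\mapsto f_i$ identifies $\operatorname{Sym}P$ with $R$. Briggs's pairing is contraction followed by projection:
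$$\beta:P\otimes Q\longrightarrow R=\operatorname{Sym}P\longrightarrow P_d .$$

When $P_d=\mathbb C\sigma_n$ and $\beta$ is perfect, we identify $P_d$ with $\mathbb C$ using $\sigma_n$ and obtain an isomorphism $D:Q\to P^*$. Briggs then defines $S$-linear maps
$$\bar J:\operatorname{Der}(S,S)=S\otimes V\longrightarrow S\otimes P^*=\operatorname{Der}(R,S),\qquad K:S\otimes P^*\longrightarrow S\otimes V .$$
The *reduced Jacobian* $\bar J$ is given by $\bar J(\eta)(\sigma)=\langle\sigma,\eta\rangle$. The map $K$ extends $D^{-1}:P^*\to Q\subset S\otimes V$.

**Theorem** (Briggs [Br, Theorems 1 and 3]). *Let $W$ be a duality group, or assume only that $d_1^*<d$. Then:*

**(a)** *$W$ is a duality group, $P_d$ is one-dimensional, and $\beta$ is perfect.*

**(b)** *Over $B=S/(f_1,\dots,f_{n-1})$ we have $\bar JK=f_n\cdot\mathrm{id}$ and $K\bar J=f_n\cdot\mathrm{id}$.*

**(c)** *Over $A$, these maps and their transposes give $2$-periodic minimal free resolutions*
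$$\cdots\xrightarrow{\bar J}A^n\xrightarrow{K}A^n\xrightarrow{\bar J}A^n\xrightarrow{K}\operatorname{Der}(A,A)\to0,$$
$$\cdots\xrightarrow{\bar J^{T}}A^n\xrightarrow{K^{T}}A^n\xrightarrow{\bar J^{T}}A^n\to\Omega^1_{A/\mathbb C}\to0 .$$

Briggs notes after his Theorem 1 that the weaker hypothesis $d_1^*<d$ suffices. Orlik and Solomon [OS] observed from the classification that the duality groups are exactly the well-generated groups. That equivalence is not part of the theorem, and we neither use nor reprove it.

## 2. Previous proofs and what is new

The difficulty lies in (a). Briggs derives it from three results:

1. The Lehrer–Springer criterion: if $k$ divides as many degrees as codegrees, then $k$ is *regular*. This means that some element of $W$ has an eigenvector off the reflecting hyperplanes whose eigenvalue has order $k$.
2. Springer's description of the union of the eigenspaces [Sp, Proposition 3.2].
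3. Orlik and Solomon's lemma that evaluating harmonic covariants at a regular vector is an isomorphism [OS, Lemma 2.6].

Bessis [Be, Theorem 2.4] had proved a closely related nondegeneracy statement for the discriminant matrix, extending K. Saito's result for real groups [Sa]. His proof also begins with the Lehrer–Springer criterion.

That criterion was first verified using the classification [LS]. Lehrer and Michel [LM] gave a case-free proof; see also [Le, Bec]. Their method uses the exterior algebra structure of invariants with values in an exterior algebra, the resulting Molien series identities, and their specialisations at roots of unity. The simplest previous case-free proof of the Theorem that I know is Briggs's argument combined with [LM].

**The new contribution is the proof in Section 3.** One elementary lemma replaces all three results above. The resulting proof of the Theorem needs no classification, Molien series, eigenspace theory or discriminant. It also avoids Steinberg's fixed point theorem and the factorisation of Jacobian determinants.

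Averaging an interpolating polynomial is a standard device; the point here is to prescribe the first derivative of the vector field as well as its value. Restricting to the $f_n$-axis and using the bound $d_i+d_j^*<2d$ are ideas from [Be, Br]. The passage from a matrix factorisation to a resolution is Eisenbud's [Ei]. All these steps are proved below.

## 3. The key lemma

The Theorem needs only the case $k=d$ of the following lemma, where the independence hypothesis will just say that $v\neq0$. The general case has the same proof.

**Lemma.** *Let $k\ge1$, and let $v\in V$ satisfy $f_i(v)=0$ whenever $k\nmid d_i$. Suppose that the vectors $\theta_j(v)$ with $k\mid d_j^*$ are linearly independent. Then $\theta_1(v),\dots,\theta_n(v)$ is a basis of $V$, and $\sigma_1(v),\dots,\sigma_n(v)$ is a basis of $V^*$.*

*Proof.* Let $\zeta=e^{2\pi i/k}$, and let $G$ be the finite group generated by $W$ and the scalar $\zeta$.

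*Average.* Choose $p\in S$ with $p(v)=1$ and $p=0$ on the rest of the finite orbit $Gv$. Put
$$\xi(x)=\sum_{g\in G}p(g^{-1}x)^2\,(x-gv).$$
This is the sum of the $G$-translates of the vector field $p(x)^2(x-v)$, so it is $G$-equivariant. The terms with $gv\ne v$ vanish to second order at $v$. Hence, with $G_v$ the stabiliser of $v$,
$$\xi(x)=|G_v|\,(x-v)+O(|x-v|^2). \tag{2}$$

*Expand.* Write $\xi=\sum_j a_j\theta_j$ with unique $a_j\in R$. Comparing coefficients in $\xi(\zeta x)=\zeta\xi(x)$ gives $\zeta^{d_j^*}a_j(\zeta x)=a_j(x)$. By the hypothesis on $v$, every $f_i$ takes the same value at $\zeta v$ as at $v$, and therefore so does every $a_j$. It follows that
$$a_j(v)=0\quad\text{whenever }k\nmid d_j^*. \tag{3}$$
Since $\xi(v)=0$ and the remaining $\theta_j(v)$ are independent, $a_j(v)=0$ for all $j$.

*Differentiate.* Take the derivative of $\xi=\sum a_j\theta_j$ at $v$. By (2) and the vanishing of all the $a_j(v)$,
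$$|G_v|\,u=\sum_{j=1}^n(\mathrm da_j)_v(u)\;\theta_j(v)\qquad\text{for all }u\in V .$$
Thus the $\theta_j(v)$ span $V$. The linear forms $(\mathrm da_j)_v$ have zero common kernel, so they span $V^*$. Each $\mathrm da_j$ is an invariant $1$-form, hence an $R$-linear combination of the $\sigma_i$. So the $\sigma_i(v)$ span $V^*$ too. ∎

## 4. Proof of the Theorem

**(a)** Since $S/(f_1,\dots,f_{n-1},f_n-1)\cong H\ne0$ as a vector space, the Nullstellensatz gives a point $v$ with
$$f_1(v)=\dots=f_{n-1}(v)=0,\qquad f_n(v)=1 .$$
By (1) and the hypothesis $d_1^*<d$, the only codegree divisible by $d$ is $d_n^*$. Also $\theta_n(v)=v\ne0$. So the Lemma applies with $k=d$, and the matrix
$$C=(c_{ij}),\qquad c_{ij}=\langle\sigma_i(v),\theta_j(v)\rangle,$$
is invertible.

The invariant $\langle\sigma_i,\theta_j\rangle$ is homogeneous of degree $d_i+d_j^*$, which lies strictly between $0$ and $2d$. Modulo $f_1,\dots,f_{n-1}$ it is therefore a scalar multiple of $f_n$. Evaluating at $v$ identifies the scalar:
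$$\langle\sigma_i,\theta_j\rangle\equiv c_{ij}f_n \pmod{(f_1,\dots,f_{n-1})R}. \tag{4}$$

In particular, $c_{ij}=0$ unless $d_i+d_j^*=d$. A nonzero term of $\det C$ now shows that the multisets $\{d-d_i\}$ and $\{d_j^*\}$ coincide. Both are listed in decreasing order, so $d_i+d_i^*=d$ for all $i$. By (1), $d_i<d$ for $i<n$, so $P_d=\mathbb C\sigma_n$. Finally, (4) says that $C$ is the matrix of $\beta$. Hence $\beta$ is perfect.

**(b)** Fix linear coordinates on $V$. The rows of $\bar J$ are the $\sigma_i$. If $M$ is the matrix with columns $\theta_j$, then $K=MC^{-1}$ by definition. Over $B$, equation (4) reads $\bar JM=f_nC$, so $\bar JK=f_n\cdot\mathrm{id}$.

Thus the square matrices $\bar J$ and $K/f_n$ are mutually inverse over $B[f_n^{-1}]$. Since $B\cong\mathbb C[f_n]\otimes H$ is free over $\mathbb C[f_n]$, the element $f_n$ is not a zero divisor in $B$. So $K\bar J=f_n\cdot\mathrm{id}$ holds over $B$ as well.

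**(c)** Let $J$ be the ordinary Jacobian matrix, with rows $\mathrm df_i$. Since $A=S/(f_1,\dots,f_n)$,
$$\operatorname{Der}(A,A)=\ker(J:A^n\to A^n),\qquad \Omega^1_{A/\mathbb C}=\operatorname{coker}(J^T:A^n\to A^n). \tag{5}$$
Write $\mathrm df_i=\sum_l b_{il}\sigma_l$, with $b_{il}\in R$ homogeneous of degree $d_i-d_l<d$. Modulo $f_1,\dots,f_{n-1}$, each $b_{il}$ equals its constant term. Contracting with $E$ gives $d_if_i=\sum_l b_{il}f_l$. Comparing the terms linear in $f_1,\dots,f_n$ shows that this constant term is $d_i\delta_{il}$. Hence $J=\operatorname{diag}(d_1,\dots,d_n)\,\bar J$ over $B$, and we may replace $J$ by $\bar J$ in (5).

Let $(\phi,\psi)$ be $(\bar J,K)$ or $(\bar J^T,K^T)$, in either order. By (b), $\phi$ is injective on $B^n$. If $\phi y=f_nz$ in $B^n$, then $\phi y=\phi\psi z$, so $y=\psi z$. As $\phi\psi=0$ over $A=B/(f_n)$, we get $\ker\phi=\operatorname{im}\psi$ over $A$. Together with (5), this gives both resolutions.

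They are minimal because the entries of $\bar J$ and $M$, and hence those of $K$, have no constant terms. ∎

## 5. Consequences

Nothing in this section is needed for the Theorem. We first recover Briggs's other two algebraic theorems.

**Corollary 1** ([Br, Theorems 2 and 4]). *If $W$ is a duality group, then*
$$1\otimes D:\operatorname{Der}(S,S)^W=R\otimes Q\longrightarrow R\otimes P^*=\operatorname{Der}(R,R)$$
*is an isomorphism of $R$-modules lowering degrees by $d$. Such an isomorphism exists only for duality groups. For these groups, the Hilbert series of $\Omega^1_{A/\mathbb C}$ and $\operatorname{Der}(A,A)$ are, respectively,*
$$\Big(\sum_{i\le n}\frac{t-t^{d_i}}{1-t}\Big)\prod_{i<n}\frac{1-t^{d_i}}{1-t}
\qquad\text{and}\qquad
\Big(\sum_{i\le n}\frac{t^{d_i^*}-t^{d-1}}{1-t}\Big)\prod_{i<n}\frac{1-t^{d_i}}{1-t}.$$

*Proof.* The isomorphism follows from (a). Conversely, any such isomorphism of graded free modules forces $\{d_j^*-d\}=\{-d_i\}$ as multisets, which is the duality condition.

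By (b), $\bar J^T$ and $\bar J$ are injective on $B^n$, and their cokernels are killed by $f_n$. By (c), these cokernels are $\Omega^1_{A/\mathbb C}$ and $\operatorname{Der}(A,A)$. So both modules have free resolutions of length one over $B$.

The first has $n$ generators of degree $1$ and relations of degrees $d_1,\dots,d_n$. The second is generated by the columns of $K$, of degrees $d-d_i=d_i^*$, with $n$ relations of degree $d-1$. The formulas follow because $B$ has Hilbert series $(1-t)^{-n}\prod_{i<n}(1-t^{d_i})$. ∎

The Lemma also gives a short proof of the criterion on which the earlier proofs depend. Here $W$ need not be a duality group.

**Corollary 2** ([LS, LM]). *If $k\ge1$ divides as many degrees as codegrees, then some $w\in W$ has an eigenvector with eigenvalue $\zeta=e^{2\pi i/k}$ and trivial stabiliser in $W$. In particular, $k$ is regular.*

*Proof.* Let $m$ be the number of degrees divisible by $k$. Let $Z$ be the common zero set of the $n-m$ homogeneous polynomials $f_i$ with $k\nmid d_i$, so that $\dim Z\ge m$. A point $x$ lies in $Z$ exactly when all invariants agree at $x$ and $\zeta x$. Invariants of a finite group separate orbits, so this means $\zeta x\in Wx$. Hence $Z$ is the union of the subspaces $\ker(w-\zeta)$, and one of them, say $U$, has dimension at least $m$.

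Let $G=\langle W,\zeta\rangle$. Choose $v\in U$ outside the finitely many proper subspaces of $U$ of the form $U\cap\ker(g-1)$ with $g\in G$. Then $G_v$ fixes $U$ pointwise.

Take $p$ as in the Lemma. For $u\in U$, the $G$-equivariant vector field
$$x\mapsto\sum_{g\in G}p(g^{-1}x)\,gu$$
takes the value $|G_v|\,u$ at $v$. The proof of (3) applies to every $G$-equivariant field. So $U$ lies in the span of the $m$ vectors $\theta_j(v)$ with $k\mid d_j^*$, and these vectors must be independent.

By the Lemma, $\theta_1(v),\dots,\theta_n(v)$ span $V$. An element of $W$ that fixes $v$ fixes every $\theta_j(v)$, and so is the identity. ∎
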